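\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]

\begin{document}

\title[The QAOA for spiked tensors]
{The recovery threshold of the QAOA for spiked tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the signal-to-noise ratio at which the quantum approximate
optimization algorithm (QAOA) of any fixed depth weakly recovers the signal in
the spiked tensor model. We prove that at this ratio the overlap with the signal
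obeys the sine-Gaussian law derived heuristically by Zhou, Basso, and Mei, and
that the law holds for a typical individual instance. We prove their conjecture
that the threshold cannot be lowered by any sequence of angles, however large.
We also show that for tensors of order $q\geq 3$ in dimension $n$ no depth
$n^{o(1)}$ brings the exponent of the threshold below $(q-2)/2$.
\end{abstract}

\maketitle

\section{Introduction}

In the spiked tensor model \cite{RM} of order $q\geq 2$ one observes the tensor
\[
   Y=\lambda n^{-q/2}u^{\otimes q}+n^{-1/2}W,
\]
where the signal $u$ is uniform on $\{\pm1\}^n$, the entries of $W$ are
independent standard Gaussians, and $\lambda=\lambda_n\geq 0$. The overlap of
$z\in\{\pm1\}^n$ with the signal is $R(z)=u\cdot z/n$. An estimator achieves
{\it weak recovery} if $\liminf_{n\to\infty}\E R^2>0$. The maximum likelihood
estimator maximizes the cost function
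\begin{equation}\label{E:cost}
   \Cc(z)=n^{1-q/2}\langle Y,z^{\otimes q}\rangle=\lambda nR(z)^q+H(z),
\end{equation}
where $H(z)=n^{(1-q)/2}\langle W,z^{\otimes q}\rangle$. We regard functions of
$z$ as diagonal operators on $(\C^2)^{\otimes n}$. The quantum approximate
optimization algorithm (QAOA) \cite{FGG} of depth $p$ with angles
$\gamma,\beta\in\R^p$ prepares the state
\begin{equation}\label{E:qaoa}
   \psi=e^{-i\beta_pB}e^{-i\gamma_p\Cc}\cdots
   e^{-i\beta_1B}e^{-i\gamma_1\Cc}\psi_0
\end{equation}
and outputs $z$ with probability $|\psi(z)|^2$. Here $\psi_0(z)=2^{-n/2}$ and
$B=\sum_jX_j$, where $X_j$ is the Pauli matrix $X$ acting on the $j$-th factor.

We set $D_k=1+(q-1)+\ldots+(q-1)^{k-1}$ and $D_0=0$, and define
$\Lambda=\Lambda_n$ by
\begin{equation}\label{E:scale}
   \lambda=\Lambda\, n^{\frac{q-2}{2}+\frac{1}{2D_p}}.
\end{equation}
Zhou, Basso, and Mei predicted in \cite[Claim 3.7]{ZBM} that if
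$(\Lambda,\gamma,\beta)$ converges as $n\to\infty$, then the law of $R$,
averaged over $Y$, converges to a {\it sine-Gaussian law}. This is the law of
\begin{equation}\label{E:law}
   \alpha_p\sin\left(b_p\Lambda^{D_p}G^{(q-1)^p}\right),
\end{equation}
where $G$ is a standard Gaussian and $\alpha_p,b_p$ depend on the angles. They
proved this for $p=1$ and gave a nonrigorous derivation for $p\geq 2$. Whether
the law holds for a typical fixed $Y$ was left open even for $p=1$
\cite[Remark 3.2]{ZBM}. They also conjectured \cite[Remark 3.8]{ZBM}, and proved
for $p=1$, that weak recovery is impossible when $\Lambda\to0$, no matter how
the angles depend on $n$.

We settle these three questions for all $p$ and $q$. We show in Theorem
\ref{T:sine} that the law (\ref{E:law}) holds for all instances outside a set of
superpolynomially small probability, simultaneously for all angles in a bounded
set. We show in Theorem \ref{T:threshold} that some sequence of angles achieves
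weak recovery if and only if $\liminf\Lambda_n>0$. The impossibility statement
comes from Theorem \ref{T:bound}, which allows arbitrary unitary operators in
place of $e^{-i\beta_kB}$ and a depth that grows with $n$. In particular, for
$q\geq3$ the depth must be at least a power of $n$ for the QAOA to reach the
threshold $n^{(q-2)/4}$ of the best known efficient classical algorithms.

For the limit law we write the state (\ref{E:qaoa}) as a superposition of
outputs of spin glass circuits with uniform external fields. The idea of
linearizing the signal term by a Fourier transform is due to \cite{ZBM}. The
coefficients of our superposition may be polynomially large, so we need
concentration at the scale $n^{-1/2}$ with all moments. We obtain it from a
bound on cumulants. The sum over paths and the cancellation that we use for this
come from Farhi, Goldstone, Gutmann, and Zhou \cite{FGGZ} and from Basso,
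Gamarnik, Mei, and Zhou \cite{BGMZ}, whose generalized multinomial theorem gives
the limit of such sums.

For the impossibility result we keep the noise in a quantum register and pass to
its Fourier transform, as in Zhandry's treatment of random oracles \cite{Z}. A
change of phase in this register replaces a layer with an arbitrarily large
angle by a layer of bounded strength. We finish with versions of the hybrid
argument \cite{BBBV} and of the adversary argument \cite{Am}.

The scale (\ref{E:scale}) is also that of $p$ steps of the classical tensor
power iteration (see \cite{WZ} and \cite{ZBM}). For $q=2$, classical query lower
bounds were proved by Simchowitz, El Alaoui, and Recht \cite{SAR}. Quantum
algorithms of a different kind for spiked tensors were given by Hastings
\cite{H}. For the QAOA on dense spin glasses without a spike, there are
concentration bounds by Anshu and Metger \cite{AM}, quantitative convergence
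results by Boulebnane et al.\ \cite{Bo}, and an expansion of the mean energy in
powers of $1/n$ by Khan, Boulebnane, Larson, and Shaydulin \cite{KBLS}.

\section{Causal sums}\label{S:causal}

This section contains the moment estimate for sums with complex weights on which
the limit law rests.

Let a finite set $A$ be the disjoint union of a set $A_0$ and of pairs
$\{c^+,c^-\}$ indexed by $c\in I$. Each $c\in I$ has a {\it level}
$\ell(c)\in\{1,\ldots,p\}$. We fix weights $w_a$, $a\in A$, such that
$w^0=(w_a)_{a\in A_0}$ is a probability vector and $w_{c^\pm}=\pm w_c$ for some
$w_c\in\C$. On the space $\C^A$ with coordinates $\omega_a$ we also use the
coordinates $(\nu,\tau,\eta)$, where
\[
   \nu=(\omega_a)_{a\in A_0},\qquad \tau_c=\omega_{c^+}+\omega_{c^-},\qquad
   \eta_c=\omega_{c^+}-\omega_{c^-}.
\]
The following is a variant of the triangularity condition used in \cite{BGMZ}.

\begin{definition}
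A polynomial $P$ on $\C^A$ is called causal if $P=\sum_{c\in I}\tau_cP_c$, where
each $P_c$ is a polynomial which does not depend on the variables $\eta_{c'}$
with $\ell(c')\geq\ell(c)$.
\end{definition}

We fix a causal polynomial $P$. Given a function $F$ on $\C^A$ and $s\in\C$, we
set
\[
   \Sc_{n,s}(F)=\sum_{(a^1,\ldots,a^n)\in A^n}
   w_{a^1}\cdots w_{a^n}\,e^{snP(\omega)}F(\omega),
\]
where $\omega_a=n^{-1}\#\{j\mid a^j=a\}$, and we write $\Sc_n=\Sc_{n,1}$. The
equations
\begin{equation}\label{E:fixed}
   \eta^*_c=2w_c\exp P_c(w^0,0,\eta^*)
\end{equation}
determine $\eta^*$ recursively, starting from the lowest level. We denote the
point $(w^0,0,\eta^*)$ by $\omega^*$. In the next two statements the estimates
are uniform as long as $A$ is fixed and the weights, together with the degrees
and the coefficients of the polynomials $F$ and $P_c$, stay bounded.

\begin{lemma}\label{L:expand}
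We have $\Sc_{n,s}(1)=1$. For every polynomial $F$ there are bounded holomorphic
functions $d_0,d_1,\ldots$ on the disc $|s|<2$ such that for every $N\geq1$
\[
   \Sc_{n,s}(F)=\sum_{k<N}n^{-k}d_k(s)+O(n^{-N})
\]
uniformly on this disc. Moreover, $d_0(1)=F(\omega^*)$.
\end{lemma}

\begin{proof}
Let $t_c$ be the number of indices $j$ such that $a^j\in\{c^+,c^-\}$. Then
$\tau=t/n$ and $nP=\sum t_cP_c$. For a given multi-index $t$ with $|t|\leq n$,
the sets of these indices can be chosen in $n^{|t|}\pi_n(t)/t!$ ways, where
$\pi_n(t)=\prod_{0\leq i<|t|}(1-i/n)$. At each of these indices we sum over the
sign by means of the identity
\[
   g(x+1/n)-g(x-1/n)=\frac2n\,\E\, g'(x+\upsilon/n),
\]
where $\upsilon$ is uniform on $[-1,1]$. This gives
\begin{equation}\label{E:sumt}
   \Sc_{n,s}(F)=\sum_{|t|\leq n}\pi_n(t)\,\E\, F_t(\nu,t/n,\eta),
\end{equation}
where
\[
   F_t=\frac{\prod_c(2w_c)^{t_c}}{t!}\,
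   \partial_\eta^t\left(F\,e^{s\sum_c t_cP_c}\right).
\]
In (\ref{E:sumt}) the vector $n\nu$ is multinomial with $n-|t|$ trials and
probabilities $w^0$, the variable $n\eta_c$ is a sum of $t_c$ independent copies
of $\upsilon$, and $\nu$ and all the $\eta_c$ are independent.

Suppose that $t\neq0$, and choose $c$ of the highest level among those with
$t_c>0$. The exponential in $F_t$ does not depend on $\eta_c$. Thus $F_t=0$ if
$F=1$, and $\Sc_{n,s}(1)=1$.

We choose positive numbers $\rho_1,\ldots,\rho_p$ so that
\[
   4|w_c|\sup e^{2|P_c|}\leq\rho_{\ell(c)}\quad\mbox{for all }c\in I,
\]
where the supremum is taken over $|\nu_a|\leq2$, $|\tau_{c'}|\leq2$, and
$|\eta_{c'}|\leq2+\rho_{\ell(c')}$. They can be chosen one after another,
because the supremum depends only on the $\rho_l$ with $l<\ell(c)$. Cauchy's
inequality, with radius $\rho_{\ell(c)}$ in the variable $\eta_c$, shows that
$F_t=O(2^{-|t|})$ on the polydisc of radius 2 in the coordinates
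$(\nu,\tau,\eta)$. Therefore the derivatives of $F_t$ of any fixed order are
$O(2^{-|t|})$ on the closed unit polydisc. That polydisc contains the random
point in (\ref{E:sumt}) and the point $o=(w^0,0,0)$.

The vector $n((\nu,t/n,\eta)-o)$ is a sum of $n$ independent bounded vectors.
Of these, $n-|t|$ are centered and identically distributed, and for each $c$
there are $t_c$ others whose law depends only on $c$. By the additivity of
cumulants, a moment of order $j$ of this vector is a polynomial in $n$ and $t$
of degree at most $j/2$ in $n$. Taylor's formula at $o$, with the remainder of
order $2N$, now yields
\[
   \E\, F_t=\sum_{k<N}n^{-k}d_{k,t}(s)
   +O\left(n^{-N}(1+|t|)^{2N}2^{-|t|}\right).
\]
Here $d_{0,t}=F_t(o)$, and the functions $d_{k,t}$ are holomorphic and
$O((1+|t|)^{2k}2^{-|t|})$. By the Bonferroni inequalities, $\pi_n(t)$ has an
expansion in $1/n$ with coefficients $O(|t|^{2k})$ and remainder
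$O(|t|^{2N}n^{-N})$. We multiply the two expansions and sum over $t$. Extending
the sums of the coefficients to $|t|>n$ causes an exponentially small error. We
obtain the required expansion, with $d_0=\sum_tF_t(o)$.

Finally, let $s=1$ and $Q_c(\eta)=2w_c\exp P_c(w^0,0,\eta)$. Then
\[
   d_0(1)=\sum_t\frac1{t!}\,\partial_\eta^t
   \Big(F(w^0,0,\eta)\prod_cQ_c(\eta)^{t_c}\Big)\Big|_{\eta=0},
\]
and the series converges absolutely. If $c$ has the highest level in $I$, none
of the functions $Q_{c'}$ depends on $\eta_c$. The sum over $t_c$ is then a
Taylor series which substitutes $\eta_c=Q_c$ into $F$. It converges locally
uniformly in the other variables, so it commutes with the other derivatives. We
are left with a series of the same form, with $c$ removed and with an entire
function in place of $F$. After all indices have been removed we get
$F(\omega^*)$.
\end{proof}

\begin{proposition}\label{P:moments}
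For every polynomial $F$ and every integer $r\geq1$,
\[
   \Sc_n\left((F-F(\omega^*))^{2r}\right)=O(n^{-r}).
\]
\end{proposition}

\begin{proof}
We may assume that $F(\omega^*)=0$. Consider the cumulants
\[
   \kappa_j(s)=\partial_\zeta^j\log\Sc_{n,s}(e^{\zeta F})\big|_{\zeta=0}.
\]
Since $\Sc_{n,s}(1)=1$, they are polynomials in the moments $\Sc_{n,s}(F^i)$. By
Lemma \ref{L:expand}, $\kappa_1(1)=O(n^{-1})$, and for $j\geq2$
\begin{equation}\label{E:kappa}
   \kappa_j(s)=\sum_{k<j-1}n^{-k}e_k(s)+O(n^{1-j})
\end{equation}
uniformly for $|s|<2$, with holomorphic coefficients $e_k$. We claim that these
coefficients vanish.

The functional $\Sc_{n,0}$ is integration against a product of $n$ complex
measures of total mass 1. A monomial of degree $d$ in $\omega$ is an average,
over $(i_1,\ldots,i_d)\in\{1,\ldots,n\}^d$, of bounded functions of
$a^{i_1},\ldots,a^{i_d}$. Consider the joint cumulant of $l$ such functions with
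respect to $\Sc_{n,0}$. It vanishes if their tuples of indices can be divided
into two nonempty groups with no index in common. If they cannot, the number of
distinct indices is less than the total length of the tuples by at least $l-1$.
Hence the joint cumulant of any $l$ polynomials in $\omega$ is $O(n^{1-l})$.

Since $\Sc_{n,s}(e^{\zeta F})=\Sc_{n,0}(e^{snP+\zeta F})$, the derivative
$\kappa_j^{(m)}(0)$ is $n^m$ times the joint cumulant of $j$ copies of $F$ and
$m$ copies of $P$. So it is $O(n^{1-j})$ for each fixed $m$. Cauchy's inequality
allows us to differentiate (\ref{E:kappa}) at $s=0$, and we get $e_k^{(m)}(0)=0$
for all $m$ and all $k<j-1$. This proves the claim.

Thus $\kappa_j(1)=O(n^{-j/2})$ for all $j\geq1$. The moment of order $2r$ is a
sum of products of cumulants whose orders add up to $2r$, so it is $O(n^{-r})$.
\end{proof}

\section{Circuits with external fields}

In this section $u=(1,\ldots,1)$, so that $nR(z)=\sum_jz_j$. We set
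$V_k=e^{-i\beta_kB}e^{-i\gamma_kH}$. For $\phi\in\R^k$ we consider the state
\[
   \psi_k(\phi)=V_ke^{-i\phi_knR}\cdots V_1e^{-i\phi_1nR}\psi_0,
\]
in which the spike is replaced by uniform fields. We will express the averages
in this state as causal sums.

Let $A$ be the set of sequences of signs
$a=(a_1,\ldots,a_k,a_{k+1},a_{-k},\ldots,a_{-1})$. We put $a_{-k-1}=a_{k+1}$ and
\[
   w_a=\frac12\prod_{j=1}^k\langle a_{j+1}|e^{-i\beta_jX}|a_j\rangle\,
   \overline{\langle a_{-j-1}|e^{-i\beta_jX}|a_{-j}\rangle}\,
   e^{-i\phi_j(a_j-a_{-j})}.
\]
We also put $\gamma_{-j}=-\gamma_j$ and
\[
   Q_{ij}(\omega)=\sum_a\omega_aa_ia_j,\qquad
   P=-\frac12\sum_{i,j}\gamma_i\gamma_jQ_{ij}^q,\qquad
   F(\omega)=\sum_a\omega_aa_{k+1},
\]
where $i,j\in\{\pm1,\ldots,\pm k\}$. Expand $\psi_k(\phi)$ and its complex
conjugate in the computational basis at each layer. The terms are indexed by
configurations $z^1,\ldots,z^{k+1},z^{-k},\ldots,z^{-1}$ in $\{\pm1\}^n$, that
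is, by one element of $A$ for each of the $n$ spins. The noise enters through
the factor $\exp(-i\sum_j\gamma_jH(z^j))$. Its mean is $e^{nP(\omega)}$, because
$H$ is a centered Gaussian process with covariance $n(z\cdot z'/n)^q$.
Therefore, for any polynomial $f$,
\begin{equation}\label{E:path}
   \E\,\langle\psi_k(\phi),f(R)\psi_k(\phi)\rangle=\Sc_n(f(F)).
\end{equation}

We check the assumptions of Section \ref{S:causal}. The level of $a$ is the
largest $\ell\geq1$ such that $a_\ell\neq a_{-\ell}$. It is zero if there is no
such $\ell$, and $A_0$ is the set of sequences of level zero. The weights on
$A_0$ are the probabilities of the trajectories of a Markov chain. A sequence of
level $\ell\geq1$ is paired with the sequence obtained by changing the signs of
all $a_j$ with $|j|>\ell$. This operation preserves the level. It reverses the
sign of the $\ell$-th factor of $w_a$, in which the product of the two matrix
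elements is $\pm i\cos\beta_\ell\sin\beta_\ell$, and preserves the other
factors. Thus paired sequences have opposite weights.

Now set all variables of level greater than $\ell$ to zero. Then
$Q_{ij}=Q_{-i,j}$ for $|i|>\ell$, so the terms of $P$ with $|i|>\ell$ or
$|j|>\ell$ cancel. Nothing remains if $\ell=0$. If $\ell\geq1$, the remaining
$Q_{ij}$ do not contain the variables $\eta_c$ of level $\ell$. Hence every
monomial of $P$ contains a variable of positive level, and all its variables of
the highest level are among the $\tau_c$. This means that $P$ is causal.

We define $m_k(\phi)=F(\omega^*)$. By (\ref{E:fixed}), it is a smooth function
of $(\gamma,\beta,\phi)$, periodic in $\beta$ and $\phi$. By (\ref{E:path}) and
Lemma \ref{L:expand}, it is the limit of the mean overlap and lies in $[-1,1]$.
Since $\partial P/\partial\omega_{c^\pm}=P_c$ and $\partial P/\partial\nu=0$ at
$\tau=0$, the recursion (\ref{E:fixed}) can be written as
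\begin{equation}\label{E:explicit}
   \omega^*_a=w_a\exp\Big(-\frac q2\sum_{i,j}\gamma_i\gamma_j\,
   Q_{ij}(\omega^*)^{q-1}a_ia_j\Big).
\end{equation}
For $\phi=0$ this is a form of the self-consistency equation of \cite{BGMZ}.

\begin{lemma}\label{L:sine}
There is a smooth function $\alpha_k=\alpha_k(\gamma,\beta)$ with values in
$[-1,1]$ such that $m_k(0,\ldots,0,\phi_k)=\alpha_k\sin2\phi_k$. If $\gamma=0$,
then $\alpha_k=\sin2\beta_k$.
\end{lemma}

\begin{proof}
The field $\phi_k$ enters only the weights of level $k$, through the factors
$e^{\pm2i\phi_k}$. No $P_c$ depends on the variables $\eta_{c'}$ of level $k$,
and $F$ is linear. By (\ref{E:fixed}), $m_k$ is a linear combination of $1$ and
$e^{\pm2i\phi_k}$. Conjugation by $X_1\cdots X_n$ reverses the sign of $R$ and
preserves $B$, $\psi_0$, and the law of $H$. Hence $m_k(-\phi)=-m_k(\phi)$, which
gives the first assertion. If $\gamma=0$ and $\phi_1=\ldots=\phi_{k-1}=0$, then
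up to a phase $\psi_k(\phi)=e^{-i\beta_kB}e^{-i\phi_knR}\psi_0$. This is a
product state in which each spin has mean $\sin2\beta_k\sin2\phi_k$.
\end{proof}

\begin{proposition}\label{P:conc}
Fix $p$, $K>0$, $N\geq1$, and $\delta>0$. With probability $1-O(n^{-N})$, the
inequality
\[
   \left\|\one\{|R-m_k(\phi)|>n^{\delta-1/2}\}\,\psi_k(\phi)\right\|\leq n^{-N}
\]
holds for all $k\leq p$, all $\gamma\in[-K,K]^p$, and all real $\beta$ and
$\phi$.
\end{proposition}

\begin{proof}
By periodicity, the parameters may be restricted to a compact box. We choose in
it a grid of mesh $n^{-N-3}$, which has $O(n^{3p(N+3)})$ points. By
(\ref{E:path}) and Proposition \ref{P:moments},
\[
   \E\left\|\one\{|R-m_k(\phi)|>\tfrac12n^{\delta-1/2}\}\,\psi_k(\phi)\right\|^2
   =O(n^{-2r\delta})
\]
for every $r$, uniformly on the box. We take $r$ large and apply Markov's
inequality. With probability $1-O(n^{-N})$ this norm is at most $n^{-N}/2$ at
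all points of the grid. Also, $\max_z|H(z)|\leq n^2$ outside an event of
probability at most $2^{n+1}e^{-n^3/2}$. In that case $\psi_k(\phi)$ is a
Lipschitz function of the parameters with constant $O(n^2)$, while $m_k$ is
Lipschitz with constant $O(1)$. Passing to the nearest point of the grid proves
the inequality for large $n$.
\end{proof}

\section{The sine-Gaussian law}

With the coefficients $\alpha_k$ from Lemma \ref{L:sine} we define
\[
   b_1=2q\gamma_1,\qquad b_k=2q\gamma_k(\alpha_{k-1}b_{k-1})^{q-1},
\]
and
\[
   \Phi(x)=\alpha_p\sin\left(b_p\Lambda^{D_p}x^{(q-1)^p}\right).
\]
We call a triple $(\Lambda,\gamma,\beta)$ with $\Lambda\geq0$
{\it $K$-admissible} if $|\gamma_k|\leq K$ and $\Lambda|\gamma_k|\leq K$ for
all $k$. As before, $\lambda$ is given by (\ref{E:scale}).

\begin{theorem}\label{T:sine}
Fix $p\geq1$, $q\geq2$, and $K,N,\varepsilon>0$. For every $u\in\{\pm1\}^n$ the
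following holds with probability $1-O(n^{-N})$ over $W$, where the constant does
not depend on $u$. For all $K$-admissible triples and all $1$-Lipschitz
functions $f:[-1,1]\to\R$, the state (\ref{E:qaoa}) satisfies
\[
   \left|\langle\psi,f(R)\psi\rangle-\E\, f(\Phi(G))\right|\leq\varepsilon,
\]
where $G$ is a standard Gaussian.
\end{theorem}

Since $\Phi$ depends continuously on $(\Lambda,\gamma,\beta)$, averaging over
$Y$ gives Claim 3.7 of \cite{ZBM}. The theorem also covers admissible angles
that are tuned to the instance.

{\it Example}. For $k=1$ all $Q_{ij}(\omega^*)$ are equal to 1, and
(\ref{E:explicit}) gives $\omega_a^*=e^{-2q\gamma_1^2}w_a$ for $a_1\neq a_{-1}$.
Hence $\alpha_1=e^{-2q\gamma_1^2}\sin2\beta_1$. At depth one the limit is
\[
   e^{-2q\gamma_1^2}\sin2\beta_1\,\sin\left(2q\gamma_1\Lambda G^{q-1}\right),
\]
in agreement with the averaged law in \cite[Theorem 1]{ZBM}.

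To prove the theorem we need to linearize the phase of the signal on short
intervals. We set
\[
   \vartheta=n^{1/(2D_p)}\quad\mbox{and}\quad h=\vartheta^{-1/3}.
\]

\begin{lemma}\label{L:linear}
Fix $\chi\in C_c^\infty(\R)$. Let $g$ and $\xi$ range over bounded subsets of
$\R$, and let $\vartheta\leq\mu\leq n$. There is a complex measure $\sigma$ of
total variation $O(n)$, supported within distance $O(h)$ of the point
$qg\xi^{q-1}$, such that for every $N$
\[
   \sup_{x\in\R}\left|\chi\Big(\frac{x-\xi}h\Big)e^{-i\mu gx^q}
   -\int e^{-i\mu yx}\,d\sigma(y)\right|=O(n^{-N}).
\]
\end{lemma}

\begin{proof}
By Fourier inversion, the two terms coincide for the measure
\[
   \frac{\mu}{2\pi}\left(\int\chi\Big(\frac{x-\xi}h\Big)
   e^{i\mu(yx-gx^q)}\,dx\right)dy.
\]
We substitute $x=\xi+ht$ and $y=qg\xi^{q-1}+hv$, and set $\kappa=\mu h^2$, so
that $\vartheta^{1/3}\leq\kappa\leq n$. The absolute value of this measure
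becomes
\[
   \frac{\kappa}{2\pi}\left|\int\chi(t)e^{i\kappa(vt-\varphi(t))}\,dt\right|dv,
\]
where $\varphi(t)=gh^{-2}\left((\xi+ht)^q-\xi^q-q\xi^{q-1}ht\right)$ is a
polynomial with bounded coefficients. Let $C\geq1$ be a constant such that
$|\varphi'|\leq C/2$ on the support of $\chi$. For $|v|>C$, repeated integration
by parts shows that the inner integral is $O((\kappa|v|)^{-j})$ for every $j$.
We take for $\sigma$ the restriction of the measure to $|v|\leq C$.
\end{proof}

We can now prove Theorem \ref{T:sine}.

\begin{proof}
Conjugation by the product of the $X_j$ with $u_j=-1$ preserves $B$, $\psi_0$,
and the law of $H$. So we may assume that $u=(1,\ldots,1)$. We may also assume
that $N\geq p+2$ and $f(0)=0$. We work on the event of Proposition \ref{P:conc}
with $\delta=1/(4D_p)$, so that $n^\delta=\vartheta^{1/2}$. We fix $L>1$. The
constants below depend on $p,q,K,L$, and $N$ only.

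Put $s_k=\vartheta^{D_k}$. Then $s_0=1$, $s_p=\sqrt n$, and
$s_k=\vartheta s_{k-1}^{q-1}\geq\vartheta s_{k-1}$. We introduce the operators
$x_k=\sqrt n\,R/s_k$, so that $x_0=\sqrt n\,R$ and $x_p=R$. By (\ref{E:cost})
and (\ref{E:scale}), the $k$-th layer of the circuit is
\[
   U_k=V_k\exp\left(-i\mu_kg_kx_{k-1}^q\right),
\]
where $g_k=\Lambda\gamma_k$ and $\mu_k=s_{k-1}s_k\in[\vartheta,n]$. We write
$U=U_p\cdots U_1$. Note that
\begin{equation}\label{E:field}
   \mu_kyx_{k-1}=\phi_knR\quad\mbox{for}\quad\phi_k=s_ky/\sqrt n.
\end{equation}

Given $\xi_0\in[-L,L]$, we define numbers $y_k$ and $\xi_k$ by
\[
   y_k=qg_k\xi_{k-1}^{q-1},\qquad \xi_k=2\alpha_ky_k\ \mbox{ for }k<p,\qquad
   \xi_p=\alpha_p\sin2y_p.
\]
They are bounded. By induction, $2y_k=b_k\Lambda^{D_k}\xi_0^{(q-1)^k}$. Hence
$\xi_p=\Phi(\xi_0)$, and $b_p\Lambda^{D_p}$ is bounded.

We fix a nonnegative function $\chi_0\in C_c^\infty(-1,1)$ such that
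$\sum_{j\in\Z}\chi_0(t-j)=1$, and consider the vector
$v=\chi_0((x_0-\xi_0)/h)\psi_0$. We claim that for $1\leq k\leq p$
\begin{equation}\label{E:super}
   \Big\|U_k\cdots U_1v-\int\psi_k(\phi)\,d\sigma_k(\phi)\Big\|=O(n^{k-N}),
\end{equation}
where $\sigma_k$ is a complex measure on $\R^k$ of total variation $O(n^k)$ on
whose support
\begin{equation}\label{E:support}
   \phi_j=\frac{s_j}{\sqrt n}\,(y_j+O(h))\quad\mbox{for all }j\leq k.
\end{equation}
For $k=1$ this follows from Lemma \ref{L:linear} and (\ref{E:field}). Suppose
that it holds for some $k\leq p$. If $\phi$ satisfies (\ref{E:support}), then
Lemma \ref{L:sine} and the smoothness of $m_k$ give
\[
   \frac{\sqrt n}{s_k}\,m_k(\phi)=\frac{\sqrt n}{s_k}\,\alpha_k\sin2\phi_k
   +O\Big(\frac{s_{k-1}}{s_k}\Big)=\xi_k+O(h).
\]
Here we have used that $s_k/\sqrt n\leq\vartheta^{-1}$ if $k<p$ and
$s_k/\sqrt n=1$ if $k=p$. Since $n^\delta/s_k\leq h$, Proposition \ref{P:conc}
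provides a constant $C_k$ such that
\begin{equation}\label{E:local}
   \left\|\one\{|x_k-\xi_k|>C_kh\}\,\psi_k(\phi)\right\|\leq n^{-N}
\end{equation}
on the support of $\sigma_k$. If $k<p$, we choose $\chi_k\in C_c^\infty(\R)$
with values in $[0,1]$ and equal to 1 on $[-C_k,C_k]$. By (\ref{E:local}),
inserting $\chi_k((x_k-\xi_k)/h)$ in front of $\psi_k(\phi)$ changes the
integral in (\ref{E:super}) by $O(n^{k-N})$. We apply $U_{k+1}$ and use Lemma
\ref{L:linear} with $\chi_k$, $g_{k+1}$, $\xi_k$, and $\mu_{k+1}$. This proves
the claim for $k+1$, where $\sigma_{k+1}$ is the product of $\sigma_k$ and the
measure from the lemma, rescaled according to (\ref{E:field}).

It follows from (\ref{E:super}) and (\ref{E:local}) with $k=p$ that the part of
$Uv$ on which $|R-\Phi(\xi_0)|>C_ph$ has norm $O(n^{p-N})$. The remaining part
has norm at most $\|v\|$, because $U$ is unitary. Moreover,
$\Phi(x_0)=\Phi(\xi_0)+O(h)$ on the support of $v$. Hence the operator
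$\mathcal D=f(R)\,U-Uf(\Phi(x_0))$ satisfies
\begin{equation}\label{E:packet}
   \|\mathcal Dv\|\leq Ch\|v\|+O(n^{p-N}).
\end{equation}

We apply (\ref{E:packet}) to the vectors $v_j=\chi_0(x_0/h-j)\psi_0$ with
$j\in\Z$ and $|jh|\leq L$. There are $O(1/h)$ of them, and
$\sum\|v_j\|^2\leq1$. By the Cauchy--Schwarz inequality,
$\sum\|\mathcal Dv_j\|=O(h^{1/2})$. In the state $\psi_0$ the variable $x_0$ is
a normalized sum of $n$ independent signs. Thus
\[
   \Big\|\psi_0-\sum v_j\Big\|\leq\|\one\{|x_0|\geq L-1\}\psi_0\|
   \leq\frac1{L-1}.
\]
Since $\|\mathcal D\|\leq2$ and $\psi=U\psi_0$, we obtain
\[
   \left|\langle\psi,f(R)\psi\rangle-\langle\psi_0,f(\Phi(x_0))\psi_0\rangle\right|
   \leq\|\mathcal D\psi_0\|\leq\frac2{L-1}+O(h^{1/2}).
\]
The functions $f\circ\Phi$ are uniformly bounded and are equicontinuous on
bounded intervals. By the central limit theorem,
$\langle\psi_0,f(\Phi(x_0))\psi_0\rangle-\E f(\Phi(G))$ tends to zero uniformly
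over them. It remains to choose $L$ so that $2/(L-1)<\varepsilon$.
\end{proof}

\section{Circuits with unbounded angles}

From now on $u$ is uniformly distributed and $p$ may depend on $n$. We set
\[
   \theta=\lambda n^{-(q-2)/2}.
\]
Let $\Hc$ be an auxiliary finite-dimensional Hilbert space.

\begin{definition}
A circuit with $p$ calls is an algorithm which prepares a state
\[
   B_pe^{-i\gamma_p\Cc}\cdots B_1e^{-i\gamma_1\Cc}\psi_{\rm in}
   \in(\C^2)^{\otimes n}\otimes\Hc
\]
and measures $z$. The unit vector $\psi_{\rm in}$, the unitary operators $B_k$,
and the real numbers $\gamma_k$ are arbitrary, but do not depend on $u$ and $W$.
\end{definition}

The QAOA of depth $p$ with deterministic angles is such a circuit. We write
$\E R^2$ for the average over $u$, $W$, and the measurement.

We denote by $\|T\|_*$ the injective norm of a tensor $T\in\R^{n^q}$, that is,
the maximum of $\langle T,v_1\otimes\ldots\otimes v_q\rangle$ over unit vectors
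$v_i$. Let $\K$ be the space of square integrable $\Hc$-valued functions of
$(z,T)\in\{\pm1\}^n\times\R^{n^q}$. For a function $\Psi$ of $u\in\{\pm1\}^n$
with values in $\K$ we set $\|\Psi\|^2=\E_u\|\Psi(u)\|_\K^2$.

\begin{lemma}\label{L:reduce}
There is a constant $M$, depending only on $q$, with the following property. For
any circuit with $p$ calls there exist a unit vector $\Psi_0\in\K$, unitary
operators $S_k$ on $\K$, tensors $E_k(z,T)$, and orthogonal projections
$\Pi_k(z,T)$ in $\R^n$, where $1\leq k\leq p$, such that
\begin{enumerate}
\item none of these objects depends on $u$, and $E_k$ and $\Pi_k$ are measurable
in $(z,T)$;
\item $\|E_k\|_*\leq2M$ and the rank of $\Pi_k$ is at most $2p$;
\item if $f_k=\theta\langle E_k,(\Pi_ku)^{\otimes q}\rangle$ and
$\Psi_k=S_ke^{-if_k}\Psi_{k-1}$, then
\[
   (\E R^2)^{1/2}\leq\|R\Psi_p\|+2e^{-n}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
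We have $\Cc(z)=\langle W+\theta n^{-1/2}u^{\otimes q},t_z\rangle$, where
$t_z=n^{(1-q)/2}z^{\otimes q}$. We adjoin a register $L^2(\R^{n^q})$ with
coordinate $W$, whose initial state $\Omega$ is the square root of the standard
Gaussian density. The norm of $R$ applied to the final state, viewed as a
function of $u$, is then $(\E R^2)^{1/2}$. We take the Fourier transform in $W$
and call the dual variable $T$. The operator $e^{-i\gamma_kH}$ becomes the shift
which moves the point $(z,T)$ to $(z,T-\gamma_kt_z)$.

Under the density $|\hat\Omega|^2$ the entries of $T$ are independent centered
Gaussians of variance $1/4$. The unit sphere has a $\frac1{2q}$-net of size at
most $(1+4q)^n$, and $\|T\|_*$ is at most twice the maximum over vectors from
this net. Hence the set $\{\|T\|_*>M\sqrt n\}$ has measure at most
\[
   (1+4q)^{qn}e^{-M^2n/2}\leq e^{-2n}
\]
for a suitable $M$. We replace $\hat\Omega$ by its normalized restriction to the
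complement of this set, and denote by $\Psi_0$ the product of this restriction
and $\psi_{\rm in}$. The replacement changes the initial state, and hence the
final state, by at most $2e^{-n}$ in norm.

Let $\T_k$ be the finite set of tensors
$-\gamma_1t_{z^1}-\ldots-\gamma_kt_{z^k}$ with $z^j\in\{\pm1\}^n$, and let
$\T_0=\{0\}$. Let $\Delta_k(T)$ be a point of $\T_k$ nearest to $T$ in the
injective norm, with ties broken by a fixed order. For every $u$, the state
after $k$ layers is supported where $T$ lies in the set
\[
   \Sigma_k=\{T\mid\|T-\Delta_k(T)\|_*\leq M\sqrt n\}.
\]
Indeed, the operators $B_j$ do not act on $T$, and $T\in\Sigma_{k-1}$ implies
$T-\gamma_kt_z\in\Sigma_k$.

For $T\in\Sigma_{k-1}$ and $T'=T-\gamma_kt_z$ we define $E_k(z,T)$ by
\begin{align*}
   \sqrt n\,E_k&=\Delta_k(T')+\gamma_kt_z-\Delta_{k-1}(T)\\
   &=(\Delta_k(T')-T')+(T-\Delta_{k-1}(T)).
\end{align*}
The second expression shows that $\|E_k\|_*\leq2M$. The first one shows that
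$E_k$ is a linear combination of $q$-th tensor powers of at most $2k$ vectors.
We fix such vectors for each of the finitely many values of $E_k$ and let
$\Pi_k$ be the projection onto their span. Then
$f_k=\theta\langle E_k,u^{\otimes q}\rangle$. For $T\notin\Sigma_{k-1}$ we set
$E_k=0$ and $\Pi_k=0$.

Let $J_k$ be the operator of multiplication by
$\exp(-i\theta n^{-1/2}\langle\Delta_k(T),u^{\otimes q}\rangle)$. It is unitary
and commutes with $B_k$ and $R$, and $J_0=1$. On functions supported over
$\Sigma_{k-1}$ we have
\[
   J_ke^{-i\gamma_k\Cc}J_{k-1}^{-1}=e^{-i\gamma_kH}e^{-if_k}.
\]
We set $S_k=B_ke^{-i\gamma_kH}$. By induction, $\Psi_k$ is obtained by applying
$J_k$ to the state after $k$ layers. Since $|R|\leq1$, this gives the last
assertion.
\end{proof}

Let $u^{(j)}$ be obtained from $u$ by changing the sign of $u_j$. We set
\[
   \partial_j\Psi(u)=\tfrac12\big(\Psi(u)-\Psi(u^{(j)})\big),\qquad
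   \|\nabla\Psi\|^2=\sum_j\|\partial_j\Psi\|^2.
\]

\begin{lemma}\label{L:uncert}
Let $\Pi(z,T)$ be a measurable family of orthogonal projections in $\R^n$ of
rank at most $r$. Then for any $\K$-valued function $\Psi$ of $u$
\[
   \big\|\,|\Pi u|\,\Psi\big\|\leq\sqrt r\,\big(\|\Psi\|+2\|\nabla\Psi\|\big).
\]
\end{lemma}

\begin{proof}
By Minkowski's inequality it is enough to prove this for fixed $(z,T)$. Using an
orthonormal basis of the range of $\Pi$, we reduce to the case where $r=1$ and
$|\Pi u|=|v\cdot u|$ for a unit vector $v$. The operator $d_j=u_j\partial_j$
acts only on the variable $u_j$, and it maps $u_j$ to $1$ and $1$ to $0$. Hence
$d_j+d_j^*$ is multiplication by $u_j$. If $d=\sum v_jd_j$, then $d+d^*$ is
multiplication by $v\cdot u$. The Cauchy--Schwarz inequality gives
$\|d\Psi\|\leq\|\nabla\Psi\|$. Since $[d,d^*]=\sum v_j^2[d_j,d_j^*]\leq1$, we
also have $\|d^*\Psi\|^2\leq\|\Psi\|^2+\|\nabla\Psi\|^2$.
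\end{proof}

\section{The threshold of weak recovery}

We first bound the overlap for all circuits with a given number of calls.

\begin{theorem}\label{T:bound}
There is a constant $C$, depending only on $q$, such that for all $n$, $p$,
$\lambda$, and $0<\delta<1$, every circuit with $p$ calls satisfies
\begin{equation}\label{E:first}
   (\E R^2)^{1/2}\leq2e^{-n}+\delta
   +n^{-1/2}\left(1+C\theta p^{2q}\delta^{1-q}\right)^{D_p}
\end{equation}
and
\begin{equation}\label{E:second}
   (\E R^2)^{1/2}\leq2e^{-n}+n^{-1/2}+C\theta p^{1+q/2}.
\end{equation}
\end{theorem}

\begin{proof}
We use the notation of Lemma \ref{L:reduce}. We define unit vectors
$\tilde\Psi_k$ recursively, starting from $\tilde\Psi_0=\Psi_0$. We set
\[
   \rho_k=1+2\|\nabla\tilde\Psi_k\|\quad\mbox{and}\quad
   L_k=(2p)^{3/2}\rho_{k-1}/\delta.
\]
Let $\tilde f_k$ be obtained from $f_k$ by replacing $\Pi_ku$ with the nearest
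point of the ball of radius $L_k$ about the origin, and let
$\tilde\Psi_k=S_ke^{-i\tilde f_k}\tilde\Psi_{k-1}$. By Lemma \ref{L:uncert},
\[
   \big\|(e^{-if_k}-e^{-i\tilde f_k})\tilde\Psi_{k-1}\big\|
   \leq2\big\|\one\{|\Pi_ku|>L_k\}\tilde\Psi_{k-1}\big\|
   \leq\frac{2\sqrt{2p}\,\rho_{k-1}}{L_k}=\frac\delta p.
\]
All the operators involved are unitary, so $\|\Psi_p-\tilde\Psi_p\|\leq\delta$.

The nearest point map onto a ball is $1$-Lipschitz, and $\|E_k\|_*\leq2M$. Hence
$\tilde f_k$ is a Lipschitz function of $\Pi_ku$ with constant
$2qM\theta L_k^{q-1}$. The sum of the squared lengths of the columns of $\Pi_k$
equals its rank. Therefore, pointwise,
\[
   \sum_j\big|\partial_je^{-i\tilde f_k}\big|^2
   \leq2p\,\big(2qM\theta L_k^{q-1}\big)^2.
\]
We have $\partial_j(g\Psi)(u)=(\partial_jg)(u)\Psi(u)+g(u^{(j)})\partial_j\Psi(u)$,
and $S_k$ commutes with $\partial_j$. Since $\rho_{k-1}\geq1$, we get
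\[
   \rho_k\leq\rho_{k-1}+4qM\theta\sqrt{2p}\,L_k^{q-1}
   \leq\left(1+C\theta p^{2q}\delta^{1-q}\right)\rho_{k-1}^{q-1}.
\]
As $\rho_0=1$ and $D_k=1+(q-1)D_{k-1}$, it follows that
$\rho_p\leq(1+C\theta p^{2q}\delta^{1-q})^{D_p}$. Lemma \ref{L:uncert}, applied
to the projection onto the line through $z$, gives
$\|R\tilde\Psi_p\|\leq n^{-1/2}\rho_p$. This proves (\ref{E:first}).

To prove (\ref{E:second}) we compare $\Psi_k$ with the vectors
$\Psi_k^0=S_k\cdots S_1\Psi_0$. They do not depend on $u$, so
$\|R\Psi_p^0\|=n^{-1/2}$. If $\Pi$ is a fixed projection of rank at most $2p$,
the inequalities of Minkowski and Khintchine give
$\E_u|\Pi u|^{2q}\leq(2q-1)!!\,(2p)^q$. Since $|f_k|\leq2M\theta|\Pi_ku|^q$, we
obtain
\[
   \|\Psi_p-\Psi_p^0\|\leq\sum_{k=1}^p\|f_k\Psi_{k-1}^0\|
   \leq C\theta p^{1+q/2}.\qedhere
\]
\end{proof}

\begin{theorem}\label{T:threshold}
Fix $p\geq1$ and $q\geq2$. The QAOA of depth $p$ achieves weak recovery for some
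deterministic sequence of angles if and only if $\liminf\Lambda_n>0$. If
$\Lambda_n\to0$, then $\E R^2\to0$ uniformly over all circuits with $p$ calls.
\end{theorem}

\begin{proof}
We have $\theta=\Lambda_nn^{1/(2D_p)}$, so the last term in (\ref{E:first})
equals
\[
   \left(n^{-1/(2D_p)}+Cp^{2q}\delta^{1-q}\Lambda_n\right)^{D_p}.
\]
It tends to zero along any subsequence on which $\Lambda_n\to0$. Since $\delta$
is arbitrary, this proves the last assertion and the necessity of the condition.

Now suppose that $\Lambda_n\geq\Lambda_*>0$ for large $n$, and take all
$\beta_k=\pi/4$. By Lemma \ref{L:sine}, there is $g>0$ such that all
$\alpha_k\geq1/2$ whenever all $|\gamma_k|\leq g$. We take
$\gamma_k=g\Lambda_*/\Lambda_n$. The resulting triples are $K$-admissible for a
fixed $K$, and $b_p\Lambda_n^{D_p}$ stays between two positive constants. Hence
$\E\,\Phi(G)^2$ is bounded away from zero. Theorem \ref{T:sine} with
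$f(x)=x^2/2$ shows that $\liminf\E R^2>0$.
\end{proof}

Inequality (\ref{E:second}) limits what can be gained from a growing depth. Let
$q\geq3$ and $\varepsilon>0$. By Theorem \ref{T:threshold}, a constant depth
suffices if $\lambda\geq n^{(q-2)/2+\varepsilon}$. By (\ref{E:second}), no depth
$n^{o(1)}$ suffices if $\lambda\leq n^{(q-2)/2-\varepsilon}$. Weak recovery at
$\lambda=O(n^{(q-2)/4})$ requires a depth of order at least $n^{(q-2)/(2q+4)}$.
We do not claim that this last exponent is optimal.

Theorem \ref{T:sine} holds for every fixed signal, so it also applies to the
QAOA with tensor unfolding proposed in \cite{ZBM}. For even $q$, the tensor
$n^{-(q-2)/4}Y$ can be viewed as a spiked matrix of size $n^{q/2}$ with signal
$u^{\otimes q/2}$ and signal-to-noise ratio $\lambda n^{-(q-2)/4}$. The QAOA of
depth $p$ on $n^{q/2}$ qubits, with suitable angles, therefore achieves weak
recovery of $u^{\otimes q/2}$ once $\lambda$ is of order
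$n^{(q-2)/4+q/(4p)}$.

\end{document}
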